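\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sinc}{sinc}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the uncertainty principle]{A short proof of the uncertainty principle for shift-invariant spaces with additional invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tessera and Wang showed that additional invariance of a finitely generated shift-invariant space in $L^2(\R^d)$ forces one of its frame generators to decay slowly, and Hardin, Northington and Powell found the sharp exponent. We give a short, self-contained proof of the sharp statement. It uses one line of linear algebra, Plancherel's theorem and the triangle inequality, and it is the same in every dimension.
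\end{abstract}

\maketitle

\section{Introduction}

Spaces spanned by the lattice translates of finitely many functions are a basic model in approximation, sampling and wavelet theory (see \cite{Bow00,DDR94,RS95}). Some of them are invariant under more translations than those used to define them. These were characterized in \cite{ACHKM10,ACP11}. The model case is the Paley--Wiener space, whose generator $\sinc$ decays only like $1/|x|$. Aldroubi, Sun and Wang \cite{ASW11} showed, for one generator on the line, that additional invariance always limits the decay. Tessera and Wang \cite{TW} extended this to frames with several generators in $\R^d$. We reprove their three theorems, with the main one in sharp form.

Let $\Lambda$ be a full-rank lattice in $\R^d$ and let $\Phi=(\phi_1,\dots,\phi_r)$ be a family in $L^2(\R^d)$. Denote by $V^\Lambda(\Phi)$ the closed span of the functions $\phi_i(\cdot+\lambda)$, $\lambda\in\Lambda$. If these functions form a frame for $V^\Lambda(\Phi)$, then for some $a>0$
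\begin{equation}\label{eq:frame}
a\|f\|_2^2\le\sum_{i=1}^r\sum_{\lambda\in\Lambda}|\langle f,\phi_i(\cdot+\lambda)\rangle|^2\qquad\text{for all } f\in V^\Lambda(\Phi).
\end{equation}
This lower bound is the only part of the frame condition that we use. The first statement concerns invariance under all translations (compare \cite[Theorem 1.1]{TW}).

\begin{theorem}\label{thm:translation}
Assume \eqref{eq:frame}, and suppose that $V^\Lambda(\Phi)\ne\{0\}$ is translation-invariant. Then there is an index $i$ such that $\wh\phi_i$ has no continuous representative (so $\phi_i\notin L^1$) and $\int|x|\,|\phi_i(x)|^2dx=\infty$.
\end{theorem}

The main theorem asks only for invariance under a finer lattice.

\begin{theorem}\label{thm:main}
Let $\Lambda<\Gamma$ be lattices in $\R^d$. Assume \eqref{eq:frame}, and suppose that $V^\Lambda(\Phi)$ is $\Gamma$-invariant. Let $\rho$ be the least number of functions whose $\Lambda$-translates generate $V^\Lambda(\Phi)$. If $[\Gamma:\Lambda]$ does not divide $\rho$, then for some $i$
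\[
\int_{\R^d}|x|\,|\phi_i(x)|^2\,dx=\infty,\qquad\text{that is,}\quad \wh\phi_i\notin H^{1/2}(\R^d).
\]
In particular, $\int|x|^{d+\epsilon}|\phi_i(x)|^2dx=\infty$ for every $\epsilon>0$.
\end{theorem}

The last assertion is \cite[Theorem 1.2]{TW}. The sharp weight $|x|$ was conjectured there, up to an $\epsilon$, and obtained by Hardin, Northington and Powell \cite[Theorem 1.3]{HNP18}. Extensions beyond frames are in \cite{Nor19}. Our argument also gives the pointwise obstruction of \cite[Theorem 1.3]{TW}.

\begin{theorem}\label{thm:pointwise}
Under the hypotheses of Theorem \ref{thm:main}, suppose that all the $\wh\phi_i$ are continuous. Then there is an index $i$ such that $|\omega|^{d/2+\epsilon}\,\wh\phi_i(\omega)$ is unbounded for every $\epsilon>0$.
\end{theorem}

Finally, it yields a small refinement of Theorem \ref{thm:main}, which we have not seen stated.

\begin{proposition}\label{prop:tail}
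Under the hypotheses of Theorem \ref{thm:main}, some $\phi_i$ satisfies
\[
\limsup_{R\to\infty}\ R\int_{|x|>R}|\phi_i(x)|^2\,dx>0 .
\]
\end{proposition}

This rate is optimal, since the integral is $O(1/R)$ for the generator $\prod_j\sinc(x_j)$ of the Paley--Wiener space.

As in \cite{TW} and \cite{HNP18}, the divisibility hypothesis serves to show that the dimension of the $\Gamma$-fibers is not constant. The difficulty is to turn this into slow decay. In \cite{HNP18}, the entries of the Gramian are placed in $H^{1/2}$ of the torus by a product estimate and a comparison of fractional Sobolev norms. The min-max principle transfers this regularity to the eigenvalues. Jumps are then excluded by a mean oscillation argument for $d=1$, and by slicing for $d\ge2$.

We need none of these steps, because we work with the fibers themselves instead of the Gramian. Wherever the dimension jumps, the fibers of the generators move by a definite amount. By Plancherel's theorem, a finite first moment then implies that translation by $h$ changes the dimension only on a set of measure $o(|h|)$. This measure is subadditive in $h$, so it vanishes.

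Several ingredients have antecedents. The test vector in Lemma \ref{lem:jump} is chosen much as in \cite[Lemma 3.4]{TW}, which treats continuous matrix fields. Cutting a translation into small steps is a classical device. The rigidity of integer-valued functions that it expresses is discussed in \cite{BBM00,Bre02}, and \cite{KW99} treats the Fourier tails of indicator functions. What is new is the direct passage from the frame inequality to Proposition \ref{prop:key}. All the results we use, beyond basic Fourier analysis and integration, are proved below.

\subsection*{Organization}
Section \ref{sec:fibers} recalls the standard description of shift-invariant spaces by fibers, with proofs. Section \ref{sec:jumps} contains the key estimate. Section \ref{sec:proofs} deduces the statements above.

\section{Fibers and additional invariance}\label{sec:fibers}

Nothing in this section is new, and the earlier proofs rely on the same facts. We use the normalization $\wh f(\omega)=\int f(x)e^{-2\pi i x\cdot\omega}dx$.

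Let $L$ be a lattice, $L^*$ its dual, and $K_L$ a half-open fundamental parallelepiped of $L^*$. The \emph{fiber} of $f\in L^2(\R^d)$ at $\omega$ is
\[
f^L(\omega)=\big(\wh f(\omega+l)\big)_{l\in L^*},
\]
which lies in $\ell^2(L^*)$ for a.e.\ $\omega$. By Plancherel's theorem, $f\mapsto f^L$ is unitary from $L^2(\R^d)$ onto $L^2(K_L;\ell^2(L^*))$, and
\begin{equation}\label{eq:coef}
\langle f,g(\cdot+\lambda)\rangle=\int_{K_L}\langle f^L(\omega),g^L(\omega)\rangle\, e^{-2\pi i\lambda\cdot\omega}\,d\omega\qquad(\lambda\in L).
\end{equation}
Let $J^L(\omega)$ be the span of $\phi_1^L(\omega),\dots,\phi_r^L(\omega)$. Adding an element of $L^*$ to $\omega$ shifts the coordinates of all fibers in the same way. Hence $\dim J^L$ is $L^*$-periodic, and the statements of the next lemma need only be checked on $K_L$. They go back to \cite{Hel64,DDR94,RS95,Bow00}.

\begin{lemma}\label{lem:fibers}
Let $V=V^L(\Phi)$.
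\begin{enumerate}
\item[(a)] A function $f\in L^2(\R^d)$ belongs to $V$ if and only if $f^L(\omega)\in J^L(\omega)$ a.e.
\item[(b)] The least number of generators of $V$ over $L$ is $s=\esssup\dim J^L$.
\item[(c)] If \eqref{eq:frame} holds for the lattice $L$, and $b=a/|K_L|$, then for a.e.\ $\omega$
\begin{equation}\label{eq:fiberframe}
b\|y\|^2\le\sum_{i=1}^r|\langle y,\phi_i^L(\omega)\rangle|^2\qquad\text{for all }y\in J^L(\omega).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Gram--Schmidt process to the $\phi_i^L(\omega)$, skipping zero vectors and padding with zeros at the end. This gives measurable fields $e_1,\dots,e_s$ on $K_L$ whose non-zero values form an orthonormal basis of $J^L(\omega)$ a.e. In particular, $\dim J^L(\omega)$ and the orthogonal projection $P(\omega)$ onto $J^L(\omega)$ are measurable.

(a) By \eqref{eq:coef} and the uniqueness of Fourier coefficients, $g\perp V$ if and only if $g^L\perp J^L$ a.e. So if $f^L\in J^L$ a.e., then $f\in V^{\perp\perp}=V$. Conversely, given $f\in V$, define $g$ by $g^L=(I-P)f^L$. Then $g\perp V$, so $\|g\|_2^2=\langle f,g\rangle=0$.

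(b) By (a), a finite family generates $V$ exactly when its fibers span $J^L$ a.e. This requires at least $s$ functions, and those with fibers $e_1,\dots,e_s$ suffice.

(c) Fix $c\in(\Q+i\Q)^r$ and put $y(\omega)=\sum_jc_j\phi_j^L(\omega)$. Let $S\subset K_L$ be the set where $y(\omega)$ violates \eqref{eq:fiberframe}. By (a), the function with fibers $1_S\,y$ lies in $V$. For this function, \eqref{eq:frame}, \eqref{eq:coef} and Parseval's identity give
\[
a\int_S\|y\|^2\le|K_L|\int_S\sum_i|\langle y,\phi_i^L\rangle|^2 ,
\]
which forces $|S|=0$. Discard these countably many null sets. At each remaining $\omega$, the vectors $y(\omega)$ are dense in $J^L(\omega)$.
\end{proof}

Now let $\Lambda<\Gamma$ be lattices, and let $F$ be a set of representatives of $\Lambda^*/\Gamma^*$, so that $\#F=[\Gamma:\Lambda]$. The next lemma is the easy half of the characterization in \cite{ACHKM10,ACP11} (see also \cite[Theorem 2.1]{TW}). The proof uses the cut-offs of \cite{ACHKM10}.

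\begin{lemma}\label{lem:split}
If $V^\Lambda(\Phi)=V^\Gamma(\Phi)$, then $\dim J^\Lambda(\omega)=\sum_{t\in F}\dim J^\Gamma(\omega+t)$ for a.e.\ $\omega\in K_\Lambda$.
\end{lemma}

\begin{proof}
Group the coordinates of $\ell^2(\Lambda^*)$ into blocks, one for each coset $t+\Gamma^*$. Then $f^\Lambda(\omega)=(f^\Gamma(\omega+t))_{t\in F}$, so $J^\Lambda(\omega)\subset\bigoplus_tJ^\Gamma(\omega+t)$.

For the reverse inclusion, fix $i$ and $t$, and define $g$ by $\wh g=1_{K_\Lambda+t+\Gamma^*}\,\wh\phi_i$. The cut-off is $\Gamma^*$-periodic, so Lemma \ref{lem:fibers}(a) gives $g\in V^\Gamma(\Phi)=V^\Lambda(\Phi)$, and then $g^\Lambda(\omega)\in J^\Lambda(\omega)$ a.e. For $\omega\in K_\Lambda$, the vector $g^\Lambda(\omega)$ equals $\phi_i^\Gamma(\omega+t)$ in the block $t$ and vanishes in the others. As $i$ and $t$ vary, these vectors span the direct sum.
\end{proof}

\section{Frame generators and jumps of the dimension}\label{sec:jumps}

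In this section, \eqref{eq:frame} is assumed to hold for a lattice $L$, and $b=a/|K_L|$. Put
\[
n(\omega)=\dim J^L(\omega),\qquad \mu(h)=\big|\{\omega\in K_L:\ n(\omega+h)\ne n(\omega)\}\big|,\qquad w=\sum_{i=1}^r|\phi_i|^2 .
\]

\begin{lemma}\label{lem:jump}
Let $h\in\R^d$. For a.e.\ $\omega$ such that $n(\omega+h)\ne n(\omega)$,
\[
\sum_{i=1}^r\|\phi_i^L(\omega+h)-\phi_i^L(\omega)\|^2\ge b .
\]
\end{lemma}

\begin{proof}
For a.e.\ $\omega$, \eqref{eq:fiberframe} holds at both $\omega$ and $\omega+h$. Name these points $\xi$ and $\eta$, with $n(\xi)>n(\eta)$. Then $J^L(\xi)$ contains a unit vector $y$ orthogonal to $J^L(\eta)$, and
\[
b\le\sum_i|\langle y,\phi_i^L(\xi)\rangle|^2=\sum_i|\langle y,\phi_i^L(\xi)-\phi_i^L(\eta)\rangle|^2\le\sum_i\|\phi_i^L(\xi)-\phi_i^L(\eta)\|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
For every $h\in\R^d$ and every integer $k\ge1$,
\begin{equation}\label{eq:key}
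\mu(h)\le k\,\mu(h/k)\le\frac4b\int_{\R^d}k\sin^2\Big(\frac{\pi h\cdot x}{k}\Big)\,w(x)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
If $n$ differs at $\omega$ and $\omega+h$, then it differs at two consecutive points of the progression $\omega+jh/k$, $0\le j\le k$. Since $n$ is periodic, each of the $k$ steps accounts for a subset of $K_L$ of measure $\mu(h/k)$. This is the first inequality.

Next, integrate Lemma \ref{lem:jump} over $K_L$ and apply Plancherel's theorem:
\[
b\,\mu(h)\le\sum_i\int_{\R^d}|\wh\phi_i(\omega+h)-\wh\phi_i(\omega)|^2\,d\omega=4\int_{\R^d}\sin^2(\pi h\cdot x)\,w(x)\,dx .
\]
Replacing $h$ by $h/k$ gives the second inequality.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}
By $\Gamma$-invariance, $V^\Gamma(\Phi)=V^\Lambda(\Phi)$. Passing from $\Lambda$ to $\Gamma$ only adds terms to the right-hand side of \eqref{eq:frame}, so Section \ref{sec:jumps} applies with $L=\Gamma$.

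If $n=\dim J^\Gamma$ were a.e.\ equal to a constant $m$, Lemmas \ref{lem:fibers}(b) and \ref{lem:split} would give $\rho=m[\Gamma:\Lambda]$, contrary to the hypothesis. So $n$ is not a.e.\ constant, and by Fubini's theorem there is an $h$ with $\mu(h)>0$.

Suppose that $\int|x|\,w(x)\,dx<\infty$. Since $\sin^2\theta\le\min(|\theta|,\theta^2)$, the integrand in \eqref{eq:key} is at most $\pi|h||x|\,w(x)$, and it tends to $0$ pointwise as $k\to\infty$. Dominated convergence gives $\mu(h)=0$, a contradiction. Hence $\int|x|\,|\phi_i|^2=\infty$ for some $i$. The last assertion follows from $|x|\le1+|x|^{d+\epsilon}$. \qed

\subsection{Proof of Theorem \ref{thm:pointwise}}
Take $L=\Gamma$ and $h$ with $\mu(h)>0$, as above. If the conclusion fails, there are $C,\epsilon>0$ such that $|\wh\phi_i(\omega)|\le C(1+|\omega|)^{-d/2-\epsilon}$ for all $i$. The tails of $\sum_{l\in\Gamma^*}|\wh\phi_i(\omega+l)|^2$ then tend to $0$ locally uniformly. So each $\phi_i^\Gamma:\R^d\to\ell^2(\Gamma^*)$ is continuous, and hence uniformly continuous on bounded sets. By Lemma \ref{lem:jump}, $\mu(h/k)=0$ for large $k$. This contradicts the first inequality in \eqref{eq:key}. \qed

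\subsection{Proof of Proposition \ref{prop:tail}}
With the same $h$, we have $\sin^2(\pi h\cdot x/k)\le C_h\,k^{-2}\min(|x|,k)^2$, where $C_h=\max(1,\pi^2|h|^2)$. Put $\tau(R)=\int_{|x|>R}w$. By \eqref{eq:key}, for every $k\ge1$,
\[
0<\frac{b\,\mu(h)}{4C_h}\le\frac1k\int_{\R^d}\min(|x|,k)^2\,w(x)\,dx=\frac2k\int_0^kR\,\tau(R)\,dR .
\]
Therefore $R\,\tau(R)$ does not tend to $0$, and the same holds for one of its $r$ summands. \qed

\subsection{Proof of Theorem \ref{thm:translation}}
We repeat the argument with scalars in place of fibers. Let $V=V^\Lambda(\Phi)$, let $b=a/|K_\Lambda|$, and let $E$ be the set where $\sum_i|\wh\phi_i|^2>0$.

If $g\perp V$, translation invariance shows that the integrable functions $\wh g\,\overline{\wh\phi_i}$ have zero Fourier transform, so $\wh g=0$ a.e.\ on $E$. Thus $V$ contains every $f\in L^2$ with $\wh f=0$ off $E$. Take $\wh f=1_S$, where $S\subset E$ is measurable and lies in one translate of $K_\Lambda$. Then \eqref{eq:frame} and Parseval's identity give $b|S|\le\int_S\sum_i|\wh\phi_i|^2$. Hence
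\begin{equation}\label{eq:gap}
\sum_i|\wh\phi_i|^2\ge b\quad\text{a.e.\ on }E.
\end{equation}
In particular $0<|E|<\infty$, so $1_E$ is not a.e.\ constant. Choose $h$ and a bounded set $Z$ of positive measure on which $1_E(\cdot+h)\ne1_E$. Let $B$ be a ball containing $Z+[0,1]h$, and put
\[
Z_k=\{\omega\in B:\ 1_E(\omega+h/k)\ne1_E(\omega)\}.
\]
Cutting $h$ into $k$ steps gives $|Z|\le k|Z_k|$. By \eqref{eq:gap}, $\sum_i|\wh\phi_i(\omega+h/k)-\wh\phi_i(\omega)|^2\ge b$ a.e.\ on $Z_k$.

Let $I$ be the set of indices with $\int|x|\,|\phi_i|^2<\infty$, and suppose that $\wh\phi_i$ is continuous for every $i\notin I$. For large $k$, the indices outside $I$ contribute less than $b/2$ to the last sum, uniformly on $B$. Integrating over $Z_k$ and using Plancherel's theorem, we get
\[
\frac b2\,|Z|\le\frac b2\,k|Z_k|\le4\sum_{i\in I}\int_{\R^d}k\sin^2\Big(\frac{\pi h\cdot x}k\Big)|\phi_i(x)|^2\,dx .
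\]
The right-hand side tends to $0$, as in Section \ref{sub:main}. This contradicts $|Z|>0$. \qed

\begin{thebibliography}{99}

\bibitem{ACHKM10} A. Aldroubi, C. Cabrelli, C. Heil, K. Kornelson and U. Molter, \emph{Invariance of a shift-invariant space}, J. Fourier Anal. Appl. 16 (2010), 60--75.

\bibitem{ASW11} A. Aldroubi, Q. Sun and H. Wang, \emph{Uncertainty principles and Balian--Low type theorems in principal shift-invariant spaces}, Appl. Comput. Harmon. Anal. 30 (2011), 337--347.

\bibitem{ACP11} M. Anastasio, C. Cabrelli and V. Paternostro, \emph{Invariance of a shift-invariant space in several variables}, Complex Anal. Oper. Theory 5 (2011), 1031--1050.

\bibitem{DDR94} C. de Boor, R. DeVore and A. Ron, \emph{The structure of finitely generated shift-invariant spaces in $L_2(\R^d)$}, J. Funct. Anal. 119 (1994), 37--78.

\bibitem{BBM00} J. Bourgain, H. Brezis and P. Mironescu, \emph{Lifting in Sobolev spaces}, J. Anal. Math. 80 (2000), 37--86.

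\bibitem{Bow00} M. Bownik, \emph{The structure of shift-invariant subspaces of $L^2(\R^n)$}, J. Funct. Anal. 177 (2000), 282--309.

\bibitem{Bre02} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys 57 (2002), 693--708.

\bibitem{HNP18} D. P. Hardin, M. C. Northington V and A. M. Powell, \emph{A sharp Balian--Low uncertainty principle for shift-invariant spaces}, Appl. Comput. Harmon. Anal. 44 (2018), 294--311; arXiv:1510.04855.

\bibitem{Hel64} H. Helson, \emph{Lectures on Invariant Subspaces}, Academic Press, 1964.

\bibitem{KW99} M. N. Kolountzakis and T. Wolff, \emph{On the Steinhaus tiling problem}, Mathematika 46 (1999), 253--280.

\bibitem{Nor19} M. Northington V, \emph{Uncertainty principles for Fourier multipliers}, arXiv:1907.08812.

\bibitem{RS95} A. Ron and Z. Shen, \emph{Frames and stable bases for shift-invariant subspaces of $L_2(\R^d)$}, Canad. J. Math. 47 (1995), 1051--1094.

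\bibitem{TW} R. Tessera and H. Wang, \emph{Uncertainty principles in finitely generated shift-invariant spaces with additional invariance}, arXiv:1111.3990. Statement numbers refer to the arXiv text.

\end{thebibliography}

\end{document}
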